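\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\rk}{\operatorname{rk}}
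\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Real forms of hyperk\"ahler manifolds\\[2mm] and class numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A compact hyperk\"ahler manifold has finitely many real forms. We prove that
their number is unbounded in each of the known deformation classes, including
that of K3 surfaces. This happens already for projective manifolds of Picard
number three, whereas the number is bounded for smaller Picard numbers and for
non-projective manifolds. A projective K3 surface of Picard number $\rho\ge 3$
and discriminant $\Delta$ has at most $\Delta^{\rho/2-1+o(1)}$ real forms, and
the exponent is optimal for every $\rho$. For $\rho\ge 14$, the projective K3
surfaces with at least one and at most $n$ real forms have only finitely many
N\'eron--Severi lattices.
\end{abstract}

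\tableofcontents

\section{Introduction}

In this paper we count the real forms of K3 surfaces and of hyperk\"ahler
manifolds. A real structure on a complex manifold $M$ is an antiholomorphic
involution. A real form is a conjugacy class of real structures under
$\Aut(M)$; for projective $M$, this is the same as an isomorphism class of real
varieties with complexification $M$. We write $\nu(M)$ for the number of real
forms. The remaining notation is explained in Sections \ref{sec_lat} and
\ref{sec_hk}. Here is our first result.

\begin{theorem}\label{thm_hk}
Fix a deformation class of hyperk\"ahler manifolds.
\begin{enumerate}
\item Let $\sigma_0$ be a real structure on a manifold $M_0$ of this class.
Assume that $b_2(M_0)\ge 7$ and that the $\sigma_0^*$-invariant part of
$H^2(M_0,\Z)$ has rank at least two. Then for every $n$ there are arbitrarily
small real deformations $(M,\sigma)$ of $(M_0,\sigma_0)$ such that $M$ is
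projective, $\rk\NS(M)=3$ and $\nu(M)\ge n$.
\item The function $\nu$ is bounded on the set of manifolds of this class that
are non-projective or have Picard number at most two.
\end{enumerate}
\end{theorem}

Every known deformation class contains a pair $(M_0,\sigma_0)$ as in the first
part. Indeed, take a K3 or abelian surface $S$ of Picard number one, defined
over $\R$, for which the invariant part of $H^2(S,\Z)$ has rank at least two.
The constructions of Beauville and O'Grady applied to $S$ are defined over $\R$,
and $H^2(S,\Z)$ embeds equivariantly into the second cohomology of the result.

The finiteness of $\nu(M)$ was proved by Degtyarev, Itenberg and Kharlamov for
K3 surfaces \cite[Appendix D]{DIK1}, and by Cattaneo and Fu for all
hyperk\"ahler manifolds \cite{CF}. It fails for some other projective manifolds,
including blow-ups of K3 surfaces \cite{Les,DO}. A deformation class of
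hyperk\"ahler manifolds also contains only finitely many real deformation
classes \cite{DIK2}. These theorems give no bound for $\nu(M)$, and the bounds
of van der Geer and Yu \cite{GY} concern varieties with finite automorphism
group. As far as we know, it has been open whether $\nu$ is bounded in a
deformation class, even for K3 surfaces. Theorem \ref{thm_hk} answers this
question for all known classes.

For K3 surfaces we also find the maximal rate of growth. We write $\Delta(L)$
for the absolute value of the discriminant of a lattice $L$.

\begin{theorem}\label{thm_k3}
Let $X$ be a projective K3 surface of Picard number $\rho\ge 3$, and put
$\Delta=\Delta(\NS(X))$. The following holds for every $\eps>0$, with implied
constants depending only on $\eps$.
\begin{enumerate}
\item We have $\nu(X)\ll \Delta^{\rho/2-1+\eps}$.
\item If $X$ has a real structure $\sigma$ for which the $\sigma^*$-invariant
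sublattice $N^+\subset\NS(X)$ has rank $r\ge 2$, then
$\nu(X)\gg \Delta(N^+)^{(r-1)/2-\eps}$.
\item For each $\rho$ with $3\le\rho\le 20$ there is a sequence of such surfaces
with $\Delta\to\infty$ and $\nu(X)=\Delta^{\rho/2-1+o(1)}$.
\item If $\rho\ge 14$, then either $\nu(X)=0$ or
$\nu(X)\gg\Delta^{(\rho-11)/4-\eps}$.
\end{enumerate}
\end{theorem}

The last part implies that, in high Picard number, real K3 surfaces with few
real forms are confined to finitely many lattices.

\begin{corollary}\label{cor_finite}
For each $n$, only finitely many lattices of rank at least $14$ occur as
$\NS(X)$ for a projective K3 surface $X$ with $1\le\nu(X)\le n$. Only finitely
many K3 surfaces of Picard number $20$ satisfy these inequalities.
\end{corollary}

Our method is to change a real structure on the N\'eron--Severi lattice while
keeping it fixed on the transcendental lattice. An eigenlattice in $\NS(M)$ can
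have many classes in its spinor genus. Replacing it by another class changes the
involution, but by strong approximation it does not change the Hodge structure.

The closest earlier results that we know are those of Ohashi \cite{Oh}, who
showed that the number of Enriques quotients of a K3 surface is unbounded, and
of Hosono, Lian, Oguiso and Yau \cite{HLOY}, who counted Kummer structures in
terms of genera of lattices. The description of real K3 surfaces by lattice
involutions goes back to Kharlamov and Nikulin, see \cite{Nik,DIK1}. In higher
dimensions we remove the walls of the K\"ahler cone by choosing a N\'eron--Severi
lattice without short vectors, a technique from \cite{AV3} and \cite{ASV}.

\begin{remark}
We do not know whether the number $14$ is optimal, nor whether every
deformation class of hyperk\"ahler manifolds contains a manifold with a real
structure.
\end{remark}

\subsection{Lattices}\label{sec_lat}

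All lattices are integral and non-degenerate, and $q(v)=(v,v)$. A root is a
vector with $q(v)=-2$. We denote by $U$ the hyperbolic plane, with isotropic
basis $e,f$, and by $L(a)$ the lattice $L$ with its form multiplied by $a$.
An isometry of a non-degenerate subspace is always extended by the identity on
the orthogonal complement.

If $L$ carries an involution $s$, we put $L^\pm=\ker(s\mp 1)$. Since
$2L\subset L^+\oplus L^-\subset L$, we have
\begin{equation}\label{eq_disc1}
\Delta(L)\le\Delta(L^+)\Delta(L^-)\le 4^{\rk L}\Delta(L).
\end{equation}
For a primitive sublattice $R\subset L$ we have
\begin{equation}\label{eq_disc2}
\Delta(R)\le\Delta(L)\Delta(R^\perp).
\end{equation}

Let $\A$ be the ring of finite adeles of $\Q$. Put
$\widehat L=L\otimes\widehat\Z$ and $L_\A=L\otimes\A$. For
$\gamma\in\rmO(L_\A)$, let $\gamma L\subset L_\Q$ be the lattice whose
completion is $\gamma\widehat L$. We use three classical theorems.

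\begin{itemize}
\item \emph{Witt's theorem} \cite[\S4]{Kn2}. Two primitive embeddings of a
lattice into an even unimodular $\Z_p$-lattice differ by an isometry of the
latter.
\item \emph{Strong approximation} \cite[Theorem 7.12]{PR}. If $L$ is indefinite
of rank at least three, then $\Spin(L_\Q)$ is dense in $\Spin(L_\A)$.
\item \emph{The congruence subgroup property} \cite{Kn1}, \cite[\S9.5]{PR}.
Let $\Lambda$ have signature $(3,b-3)$ with $b\ge 7$, so that $\Lambda_\Q$ has
Witt index at least two. Then every subgroup of finite index in $\rmO(\Lambda)$
contains the image of $\Spin(\Lambda_\Q)\cap\KK$ for some compact open subgroup
$\KK\subset\Spin(\Lambda_\A)$.
\end{itemize}

\subsection{Real structures on hyperk\"ahler manifolds}\label{sec_hk}

A hyperk\"ahler manifold is a simply connected compact K\"ahler manifold $M$
such that $H^{2,0}(M)$ is spanned by a symplectic form $\Omega$. We identify
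$H^2(M,\Z)$, with its Beauville--Bogomolov--Fujiki form, with a lattice
$\Lambda$ of signature $(3,b_2-3)$. Let $\MM$ be a connected component of the
moduli space of marked manifolds. Its stabilizer $\Mon\subset\rmO(\Lambda)$ has
finite index \cite{Ver}.

We need the following standard facts, see \cite{Huy1,Ver,Mar}. The period map
on $\MM$ is a surjective local isomorphism, and two manifolds in $\MM$ with the
same period are bimeromorphic. A bimeromorphic map induces a Hodge isometry on
$H^2$, and it is an isomorphism if it takes a K\"ahler class to a K\"ahler class.
A Hodge isometry in $\Mon$ that fixes a K\"ahler class is induced by an
automorphism. The manifold $M$ is projective if and only if $\NS(M)$ contains a
vector of positive square. In that case the Hodge isometries of
$T=\NS(M)^\perp$ form a finite cyclic group. Its order is bounded in terms of
$b_2$, and is at most $66$ for a K3 surface.

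The kernel $\Aut_0(M)$ of the action of $\Aut(M)$ on $\Lambda$ is finite and
invariant under deformations \cite[Theorem 2.1]{HT}. Finally, when $b_2\ge 7$,
the results of \cite{AV1,AV2} give a constant $C$, depending only on the
deformation class, with the following property. If $\NS(M)$ has no vector with
$-C\le q(v)<0$, then the K\"ahler cone of $M$ is the whole positive cone.

\begin{definition}
An involution $s\in\rmO(\Lambda)$ is \emph{admissible} for $M$ if it exchanges
$H^{2,0}(M)$ and $H^{0,2}(M)$, and $\Lambda^+$ has exactly one positive square.
\end{definition}

For admissible $s$ we can rescale $\Omega$ so that its class is $x+\sqrt{-1}\,y$
with $x\in\Lambda^+_\R$ and $y\in\Lambda^-_\R$. If $M$ is projective and
$N=\NS(M)$, it follows that $N^+$ is negative definite, and that each of $N^-$,
$T^+$, $T^-$ has exactly one positive square.

Let $\sigma$ be a real structure and $\kappa$ a K\"ahler class. Then
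$\kappa-\sigma^*\kappa$ is an anti-invariant K\"ahler class, so $\sigma^*$ is
admissible. The real structure acts on the Kuranishi family. By the local
Torelli theorem it preserves the fibres whose periods have the form
$x+\sqrt{-1}\,y$ as above. These are the small real deformations of
$(M,\sigma)$.

\section{Involutions of the cohomology lattice}

\subsection{Twisting an involution}\label{sec_twist}

Let $\Lambda$ be a lattice with an involution $s$. Let $N\subset\Lambda$ be a
primitive $s$-stable indefinite sublattice of rank at least three, and put
$T=N^\perp$. We denote by $G\subset\rmO(\Lambda)$ the subgroup acting trivially
on $T$. Let $L$ be one of the lattices $N^\pm$, and assume that $\rk L\ge 2$.
Write $\rmO'(L_\A)$ for the image of $\Spin(L_\A)$ in $\SO(L_\A)$.

Fix a compact open subgroup $\KK\subset\Spin(\Lambda_\A)$ preserving
$\widehat\Lambda$. Given $\gamma\in\rmO'(L_\A)$, choose a lift
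$\tilde\gamma\in\Spin(L_\A)$. By strong approximation there exists
$u\in\Spin(N_\Q)\cap\tilde\gamma\KK$. In particular $u\Lambda=\gamma\Lambda$.
This lattice is $s$-stable, because $\gamma$ commutes with $s$. Therefore
$$
s_\gamma=u^{-1}su
$$
is an involution of $\Lambda$. It agrees with $s$ on $T$, and its eigenlattice
in $N$ corresponding to $L$ is isometric to $\gamma L$. The $G$-conjugacy class
of $s_\gamma$ does not depend on the choices.

Let $K^\sharp\subset\rmO(\widehat L)$ be the group of restrictions to
$\widehat L$ of those isometries of $\widehat\Lambda$ that commute with $s$ and
act trivially on $T$.

\begin{lemma}\label{lem_twist}
\begin{enumerate}
\item If $s_\gamma$ and $s_{\gamma'}$ are conjugate under $G$, then
$\gamma'\in\rmO(L_\Q)\,\gamma\,K^\sharp$.
\item Assume that the eigenlattice $\Lambda^\eta$ containing $L$, where
$\eta=\pm$, is indefinite of rank at least three. Then $s_\gamma=gsg^{-1}$ for
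some $g\in\Spin(\Lambda_\Q)\cap\KK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $s_{\gamma'}=gs_\gamma g^{-1}$ with $g\in G$, and let $u'$ be the
element chosen for $\gamma'$. The rational isometry $b=u'gu^{-1}$ commutes with
$s$, is trivial on $T$ and takes $\gamma\Lambda$ to $\gamma'\Lambda$. So $b$
preserves $L_\Q$, and the restriction of $\gamma'^{-1}b\gamma$ to $L_\A$ lies in
$K^\sharp$. This proves the first part.

For the second part, strong approximation gives
$w\in\Spin(\Lambda^\eta_\Q)\cap\tilde\gamma\KK$. The isometry $w$ commutes with
$s$, so we can take $g=u^{-1}w$.
\end{proof}

\subsection{From involutions to real structures}

The Torelli theorem produces antiholomorphic maps whose squares lie in
$\Aut_0(M)$. This group can be non-trivial, so an additional argument is needed
to obtain involutions.

\begin{proposition}\label{prop_real}
Assume that $s\in\rmO(\Lambda)$ is induced by a real structure on some
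$M_0\in\MM$. Let $M\in\MM$ be a manifold for which $s$ is admissible and which
has a K\"ahler class in $\Lambda^-_\R$. Then $s$ is induced by a real structure
on $M$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the set of periods lying in $\mathbb P(\Lambda^-_\C)$. It
has two connected components, exchanged by complex conjugation. Let
$\mathcal D_0\subset\mathcal D$ consist of the periods with N\'eron--Severi
lattice exactly $\Lambda^+$. This is the complement of countably many nowhere
dense analytic subsets, so it meets each component in a connected set.

Choose a very general K\"ahler class of $M$ in $\Lambda^-_\R$. Let $I,J,K$ be
the corresponding hyperk\"ahler structure, with $I$ the given complex structure.
We normalize $\Omega=\omega_J+\sqrt{-1}\,\omega_K$ so that
$[\omega_J]\in\Lambda^+_\R$ and $[\omega_K]\in\Lambda^-_\R$. No non-zero vector
of $\Lambda^-$ is orthogonal to both $[\omega_K]$ and $[\omega_I]$, by the choice
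of the latter. Hence the rotated manifold $M_J\in\MM$ has its period in
$\mathcal D_0$.

By the uniqueness of the Ricci-flat metric, a holomorphic involution of $M_J$
inducing $s$ is an isometry. It changes the sign of $\omega_I$, so it is a real
structure on $M$. In the same way, a real structure on $M$ inducing $s$ is an
isometry preserving $\omega_J$, so it is holomorphic on $M_J$.

For $M'\in\MM$ with period in $\mathcal D_0$, let $A(M')$ be the set of
automorphisms inducing $s$. Call $M'$ \emph{good} if $A(M')$ contains an
involution. We have shown that a rotation of $M_0$ is good; in particular
$s\in\Mon$. It remains to prove that every such $M'$ is good.

The involution $s$ is a Hodge isometry of $M'$ fixing the ample classes. So
$A(M')$ is a coset of $\Aut_0(M')$, and its cardinality does not depend on $M'$.
The finite group generated by $A(M')$ acts on the Kuranishi family, and it acts
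faithfully on every nearby fibre $M''$ with period in $\mathcal D$. When this
period is in $\mathcal D_0$, we obtain an injection $A(M')\to A(M'')$ preserving
orders, and it must be a bijection. Thus $M'$ is good if and only if $M''$ is.

Next, let $M''$ have the same period as a good manifold $M'$. A birational map
transports the involution of $M'$ to a birational involution of $M''$. It acts
by $1$ on the N\'eron--Severi lattice and by $-1$ on the orthogonal complement.
It is therefore biregular and induces $s$, so $M''$ is good.

It follows that being good is a locally constant property of a point of
$\mathcal D_0$. It is also preserved by passing to the conjugate manifold, which
lies in $\MM$ because it lies on a twistor line through $M'$. So it holds on all
of $\mathcal D_0$.
\end{proof}

For K3 surfaces the correspondence is more precise. The following lemma is a
standard consequence of the Torelli theorem; compare \cite[Appendix D]{DIK1} and
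\cite{Oh}.

\begin{lemma}\label{lem_k3}
Let $X$ be a projective K3 surface, $N=\NS(X)$, $T=N^\perp$, and let
$G\subset\rmO(\Lambda)$ be the pointwise stabilizer of $T$. Let $a(X)$ be the
number of $G$-conjugacy classes of admissible involutions for which $N^+$ has no
roots. Then $a(X)/66\le\nu(X)\le 2a(X)$.
\end{lemma}

\begin{proof}
By the Torelli theorem \cite[Chapter 7]{Huy2} applied to $X$ and its conjugate,
real structures correspond bijectively to the admissible involutions $s$ such
that $-s$ preserves the ample cone $\mathcal A$. For such $s$ the lattice $N^+$
is orthogonal to an ample class, so it has no roots.

Conversely, assume that $N^+$ has no roots. Then a general positive vector of
$N^-_\R$ lies on no wall, so $-s$ preserves a chamber of the Weyl group
$W\subset G$. Hence $s$ is $W$-conjugate to a real structure. The subgroup
$\Aut(X)\cap G$ has index at most $66$ in $\Aut(X)$, which gives the first
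inequality.

Suppose that two real structures satisfy $s'=gsg^{-1}$, where $g\in G$ preserves
the positive cone. The chambers $\mathcal A$ and $g\mathcal A$ are both
preserved by $-s'$. So the unique $w\in W$ with $wg\mathcal A=\mathcal A$
commutes with $s'$. Then $wg$ is induced by an automorphism and conjugates $s$
to $s'$. This gives the second inequality.
\end{proof}

\subsection{Class numbers}

For an even lattice $L$, let $K(L)\subset\rmO(\widehat L)$ be the subgroup acting
trivially on the discriminant group $L^*/L$. Put
$$
m(L)=\big|\rmO(L_\Q)\backslash\rmO(L_\A)/K(L)\big|.
$$
Let $m'(L)$ be the number of these double cosets that meet $\rmO'(L_\A)$. The
next proposition is a form of the Smith--Minkowski--Siegel mass formula. We give
a proof because we need estimates that are uniform over all discriminant groups.

\begin{proposition}\label{prop_class}
Let $L$ be an even lattice of rank $r\ge 1$, and put $D=\Delta(L)$. With
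constants depending only on $r$ and $\eps$, we have:
\begin{enumerate}
\item $m(L)\ll D^{(r-1)/2+\eps}$;
\item $m(L)\ll D^\eps$ if $L$ is indefinite and $r\ge 3$;
\item $m'(L)\gg D^{(r-1)/2-\eps}$ if $L$ is definite and $r\ge 2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be the set of primes dividing $2D$. Recall that $c^{|P|}\ll D^\eps$ for
any fixed $c$. Let $H$ be the algebraic group $\SO(L_\Q)$, put
$K^1=K(L)\cap H(\A)$, and let $h$ be the cardinality of
$H(\Q)\backslash H(\A)/K^1$.

Each group $\rmO(L\otimes\Z_p)$ contains a reflection. It normalizes the local
factor $K(L)_p$, and belongs to it if $p\notin P$. Hence $m(L)\le 2^{|P|}h$.
This settles the case $r=1$, and we now assume that $r\ge 2$. Note also that a
double coset counted by $m(L)$ contains at most two of those counted by $h$.

\medskip
\emph{Step 1: the spinor norm.}
We claim that the subgroup $S=H(\Q)\,\rmO'(L_\A)\,K^1$ has index at most
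$2^{|P|+1}$ in $H(\A)$. The spinor norm
$\theta\colon H(\A)\to\A^\times/\A^{\times 2}$ has kernel $\rmO'(L_\A)$. Using
the decomposition $\A^\times=\Q_{>0}\times\widehat\Z^\times$, we obtain from it a
homomorphism
$$
H(\A)\to\prod_{p\in P}\Z_p^\times/\Z_p^{\times 2}.
$$
Let $\gamma$ be in its kernel. For $p\notin P$ every unit is the spinor norm of
an element of $K^1_p$. After multiplying $\gamma$ by an element of $K^1$, we may
therefore assume that $\theta(\gamma)$ is a positive rational number. This number
is a spinor norm at every place. It is then the spinor norm of an element of
$H(\Q)$, by the Hasse norm theorem if $r=2$ and by \cite[101:8]{OM} if $r\ge 3$.
So $\gamma\in S$, which proves the claim.

If $L$ is indefinite and $r\ge 3$, strong approximation shows that each coset of
$S$ is a single double coset. This proves part 2, and part 1 in this case.

\medskip
\emph{Step 2: binary lattices.}
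Let $r=2$. The even Clifford algebra $B$ of $(L,q/2)$ is a quadratic order of
discriminant $\pm D$. Conjugation defines a surjection $B_\A^\times\to H(\A)$.
Since $bv-vb\in L$ for $b\in B$ and $v\in L^*$, it maps $\widehat B^\times$ into
$K^1$. Thus $h\le|\operatorname{Pic}B|\ll D^{1/2+\eps}$. This proves part 1 for
binary lattices.

\medskip
\emph{Step 3: local volumes.}
From now on $L$ is definite. Embed $L$ primitively into an even unimodular
lattice $E$ of rank $2r$, and let $R=L^\perp$. Let $\HH$ be the pointwise
stabilizer of $R$ in the orthogonal group scheme of $(E,q/2)$. Then
$\HH(\Z_p)=K(L)_p$.

We show that $\HH$ is smooth over $\Z$. The orthogonal group scheme is smooth of
relative dimension $r(2r-1)$, with Lie algebra $\bigwedge^2E$. Consider the
scheme of isometric embeddings $R\to E$ that are injective on each fibre. It is
smooth of relative dimension $2r^2-r(r+1)/2$: since $E$ is unimodular, its
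defining equations have independent differentials. Over any field $k$, the
differential of the orbit map from the group to this scheme has kernel
$\bigwedge^2L_k$, of dimension $d=r(r-1)/2$. Comparing dimensions, we see that
the differential is surjective. So the orbit map and its fibre $\HH$ are smooth,
and $\operatorname{Lie}\HH=\bigwedge^2L$.

We use the Haar measures given by a generator of the top exterior power of this
Lie algebra. The lattice $\bigwedge^2L$ has discriminant $D^{r-1}$, so
$$
\operatorname{vol}H(\R)=c_rD^{-(r-1)/2},
$$
where $c_r$ depends only on $r$. By smoothness,
$\operatorname{vol}K(L)_p=p^{-d}|\HH(\F_p)|$.

A smooth connected linear group of dimension $d$ over $\F_p$ has between
$(p-1)^d$ and $(p+1)^d$ points \cite[Lemma 3.5]{Nori}. The number of components
of $\HH_{\F_p}$ is bounded in terms of $r$, by B\'ezout's theorem. Hence
$\operatorname{vol}K^1_p$ lies between two positive constants depending only on
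$r$.

For $p\notin P$ this volume equals $p^{-d}|\SO(L/pL)|$. This is $1+O(p^{-2})$ if
$r\ge 3$. If $r=2$, it is $1-\chi(p)/p$, where $\chi$ is the character of
$\Q(\sqrt{-D})$. In the latter case $D^{-\eps}\ll L(1,\chi)\ll D^\eps$ by
Siegel's theorem. In all cases we get
$$
D^{-\eps}\ll\prod_p\operatorname{vol}K^1_p\ll D^\eps,
$$
where the product is taken in increasing order of $p$.

\medskip
\emph{Step 4: the mass formula.}
The Tamagawa number of $H$ is $2$, see \cite{Weil}. Therefore
$$
\sum_{\gamma\in H(\Q)\backslash H(\A)/K^1}
\frac{1}{|H(\Q)\cap\gamma K^1\gamma^{-1}|}
=\frac{2}{\operatorname{vol}H(\R)\,\prod_p\operatorname{vol}K^1_p}.
$$
The denominators on the left are orders of finite subgroups of $\GL_r(\Q)$, so
they are bounded. Together with Step 3, this proves part 1. By the invariance of
Haar measure, the double cosets contained in $S$ contribute the fraction
$1/[H(\A):S]$ of the sum. Each of them meets $\rmO'(L_\A)$, so part 3 follows
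from Step 1.
\end{proof}

\subsection{Involutions of the K3 lattice}

In this subsection $\Lambda$ is the even unimodular lattice of signature
$(3,19)$.

\begin{lemma}\label{lem_emb}
Let $R\subset\Lambda$ be a primitive sublattice and $L=R^\perp$. The primitive
embeddings $R\to\Lambda$ form at most $m(L)$ orbits under $\rmO(\Lambda)$, where
$m(0)=1$.
\end{lemma}

\begin{proof}
Extend an embedding $j$ to an isometry $g\in\rmO(\Lambda_\Q)$. By Witt's theorem
over $\Z_p$ we have $g^{-1}\Lambda=\gamma\Lambda$ for some
$\gamma\in\rmO(L_\A)$. The stabilizer of $\Lambda$ in $\rmO(L_\A)$ is $K(L)$.
If two embeddings $j_1,j_2$ give the same double coset, then
$g_2^{-1}\Lambda=ag_1^{-1}\Lambda$ for some $a\in\rmO(L_\Q)$. The isometry
$g_2ag_1^{-1}\in\rmO(\Lambda)$ takes $j_1$ to $j_2$.
\end{proof}

In the next two propositions $X$ is a projective K3 surface of Picard number
$\rho\ge 3$. We keep the notation of Lemma \ref{lem_k3}, and
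$\Delta=\Delta(N)=\Delta(T)$.

\begin{proposition}\label{prop_upper}
The number of $G$-conjugacy classes of admissible involutions is
$\ll\Delta^{\rho/2-1+\eps}$.
\end{proposition}

\begin{proof}
The restrictions to $T$ of two admissible involutions differ by a Hodge
isometry, so there are at most $66$ such restrictions. The arithmetic group
$\rmO(\Lambda)$ has finitely many conjugacy classes of involutions. It is thus
enough to count the involutions $s$ that have a given restriction to $T$ and are
conjugate in $\rmO(\Lambda)$ to a given involution $s_0$. Below, $\Lambda^\pm$
are the eigenlattices of $s_0$. The ranks
$r^\pm=\rk\Lambda^\pm-\rk T^\pm$ of the eigenlattices of $s$ in $N$ are now
fixed, with $r^++r^-=\rho$ and $r^-\ge 1$.

Write $s=g^{-1}s_0g$. Then $g$ restricts to primitive embeddings
$j^\pm\colon T^\pm\to\Lambda^\pm$. Let $G^\pm\subset\rmO(\Lambda)$ be the
pointwise stabilizer of $\Lambda^\mp$. Both groups commute with $s_0$. Suppose
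that the embeddings attached to $s$ and to $s'=g'^{-1}s_0g'$ differ by elements
$c^\pm\in G^\pm$. Then $g'^{-1}c^+c^-g$ belongs to $G$ and conjugates $s$ to
$s'$. So it suffices to count the $G^\pm$-orbits of the embeddings $j^\pm$.

Let $R$ be the primitive hull of $j^+(T^+)\oplus\Lambda^-$ in $\Lambda$. It is
$s_0$-stable, with eigenlattices $j^+(T^+)$ and $\Lambda^-$. Hence it can be
regarded as an overlattice of $T^+\oplus\Lambda^-$ contained in
$\frac12(T^+\oplus\Lambda^-)$. The number of such overlattices is bounded by an
absolute constant, and $\Delta(R)\ll\Delta$ by \eqref{eq_disc1}.

For a fixed overlattice, two of our embeddings $R\to\Lambda$ that differ by an
element of $\rmO(\Lambda)$ differ by an element of $G^+$. The complement
$R^\perp$ is isometric to the invariant lattice of $s$ in $N$, and
$\Delta(R^\perp)=\Delta(R)$. By Lemma \ref{lem_emb} and Proposition
\ref{prop_class}, the number of $G^+$-orbits is $\ll\Delta^{(r^+-1)/2+\eps}$ if
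$r^+\ge 1$, and is bounded if $r^+=0$.

The same argument applies to $j^-$. If $r^+\ge 1$, the product of the two bounds
is $\Delta^{\rho/2-1+2\eps}$. If $r^+=0$, the complement that occurs for $j^-$ is
indefinite of rank $\rho\ge 3$, and part 2 of Proposition \ref{prop_class} gives
the bound $\Delta^\eps$.
\end{proof}

\begin{proposition}\label{prop_lower}
Let $s$ be an admissible involution such that $L=N^+$ has rank $r\ge 2$. The
lattice $L$ may contain roots. If $\Delta(L)$ is sufficiently large in terms of
$\eps$, then $\nu(X)\gg\Delta(L)^{(r-1)/2-\eps}$.
\end{proposition}

\begin{proof}
We may assume that $\eps<1/4$. The involutions $s_\gamma$ of Section
\ref{sec_twist} are admissible, since they agree with $s$ on $T$ and are
conjugate to $s$ over $\Q$.

First we compare $K^\sharp$ with its subgroup $K(L)$. Let
$k\in\rmO(\widehat\Lambda)$ commute with $s$ and be trivial on $T$. For
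$v\in\widehat\Lambda$ we have $kv-v\in\widehat N$, so the orthogonal projection
of $kv-v$ to $L_\A$ lies in $\frac12\widehat L$. Since $\Lambda$ is unimodular,
the projection of $\widehat\Lambda$ to $L_\A$ is $\widehat L^*$. Therefore $k-1$
defines a homomorphism $\widehat L^*\to\frac12\widehat L/\widehat L$. Two
elements of $K^\sharp$ that define the same homomorphism lie in the same coset of
$K(L)$. Hence $[K^\sharp:K(L)]\le 2^{r^2}$. By Lemma \ref{lem_twist}, each
$G$-conjugacy class of involutions $s_\gamma$ arises from a bounded number of
double cosets $\rmO(L_\Q)\gamma K(L)$.

Next we bound the number of double cosets for which $\gamma L$ contains a root
$\delta$. Let $R=L^\perp\subset\Lambda$; it is also a primitive sublattice of
$\gamma\Lambda$. Let $R'$ be the primitive hull of $R\oplus\Z\delta$ in
$\gamma\Lambda$. For $v\in R'$ we have $2v+(v,\delta)\delta\in R$. So $R'$ is one
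of a bounded number of overlattices of $R\oplus\langle-2\rangle$, and
$\Delta(R')\le 2\Delta(L)$.

The lattice $\gamma\Lambda$ is isometric to $\Lambda$. An isometry
$\gamma\Lambda\to\gamma'\Lambda$ that is the identity on $R$ is given by an
element of $\rmO(L_\Q)$. Thus the double coset of $\gamma$ is determined by $R'$
and by the $\rmO(\Lambda)$-orbit of the embedding
$R'\to\gamma\Lambda\simeq\Lambda$. The complement of $R'$ has rank $r-1\ge 1$.
By Lemma \ref{lem_emb} and Proposition \ref{prop_class}, the number of such
double cosets is $\ll\Delta(L)^{(r-2)/2+\eps}$.

On the other hand, $m'(L)\gg\Delta(L)^{(r-1)/2-\eps}$. When $\Delta(L)$ is large,
at least half of the double cosets counted by $m'(L)$ therefore give lattices
$\gamma L$ without roots. It follows that
$a(X)\gg\Delta(L)^{(r-1)/2-\eps}$, and we apply Lemma \ref{lem_k3}.
\end{proof}

The last lemma provides admissible involutions when the transcendental lattice
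has small rank.

\begin{lemma}\label{lem_extend}
Let $T\subset\Lambda$ be a primitive sublattice of signature $(2,t-2)$ with
$t\le 8$, and put $N=T^\perp$. Let $\tau$ be an involution of $T$ such that each
of $T^\pm$ has one positive square. Then $\tau$ extends to an involution of
$\Lambda$ for which $N^+$ is negative definite of rank at least $12-t$.
\end{lemma}

\begin{proof}
Put $t^\pm=\rk T^\pm$ and $k=11-t\ge 3$. Choose $j\in\{0,1,2,3\}$ with
$t^++j\equiv 1\pmod 4$. The lattice
$$
\Lambda_0=\{(v,w)\in T^*\oplus T^*(-1)\mid v-w\in T\}\oplus U^{k}
$$
is even and unimodular of rank $22$. It contains $T$ primitively, with complement
$N_0=T(-1)\oplus U^k$. Define an involution of $\Lambda_0$ as
$\tau\oplus\tau$ on the first summand, as the identity on $j$ copies of $U$, and
by $e\mapsto-f$, $f\mapsto-e$ on the other copies.

The lattice $N_0^+$ has rank $t^++j+k\ge 12-t$, and its number of positive
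squares is $t^+-1+j\equiv 0\pmod 4$. The number of positive squares of $N_0^-$ is
$$
t^--1+k-j=10-t^+-j\equiv 1\pmod 4.
$$
Changing four positive squares of a real quadratic form into negative ones
preserves the sign of the determinant and the Hasse invariant. By the existence
theorem for forms with prescribed completions \cite[72:1]{OM}, there are rational
quadratic spaces $V^\pm$ with $V^\pm_\A\simeq(N_0^\pm)_\A$, such that $V^+$ is
negative definite and $V^-$ has one positive square.

These isometries take $\widehat\Lambda_0$ to the completion of a lattice
$\Lambda_1\subset T_\Q\oplus V^+\oplus V^-$. This lattice is even and unimodular
of signature $(3,19)$. It contains $T$ primitively and is preserved by
$\tau\oplus 1\oplus(-1)$. Finally, the primitive embedding of $T$ into the K3
lattice is unique up to isometry \cite[Theorem 1.14.4]{Nik}. So there is an
isometry $\Lambda_1\simeq\Lambda$ that is the identity on $T$.
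\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm_hk}}

\begin{enumerate}
\item Choose a marking of $M_0$, let $\MM$ be its component, and put
$s=\sigma_0^*$. Both lattices $\Lambda^\pm$ have rank at least two. Since
$b_2\ge 7$, there is a sign $\eta$ with $\rk\Lambda^\eta\ge 4$. The lattice
$\Lambda^\eta$ is then indefinite.

Let $x_0+\sqrt{-1}\,y_0$ be the period of $M_0$, with $x_0\in\Lambda^+_\R$ and
$y_0\in\Lambda^-_\R$. Choose pairwise orthogonal vectors
$w_1,w_2\in\Lambda^\eta_\R$ and $w_3\in\Lambda^{-\eta}_\R$, all orthogonal to
$x_0$ and $y_0$, such that one of them has positive square and the other two have
negative square. The positive one lies in $\Lambda^-_\R$.

\emph{The lattice.} Fix an integer $k\ge 1$. By Dirichlet's theorem there are
distinct primes $p_1,\ldots,p_k$, larger than $C$ and congruent to $1$ modulo
$12$, modulo which the determinants of $\Lambda^+$ and $\Lambda^-$ are non-zero
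squares. For each of these primes $p$, the lattices $\Lambda^\pm\otimes\Z_p$ are
unimodular of maximal Witt index. So $\Lambda^\eta\otimes\Z_p$ contains
$U\oplus U$, with basis $e_1,f_1,e_2,f_2$, and $\Lambda^{-\eta}\otimes\Z_p$
contains $U$, with basis $e_3,f_3$. Choose $v_1,v_2\in\Lambda^\eta$ and
$v_3\in\Lambda^{-\eta}$ such that, for each $p=p_i$,
$$
v_1\equiv e_1+pf_1,\qquad v_2\equiv e_2-pf_2,\qquad v_3\equiv e_3+pf_3
\pmod{p^2}.
$$
The directions of the vectors in a congruence class are dense. We can therefore
take the direction of each $v_l$ as close as we wish to that of $w_l$.

Let $N$ be the primitive hull of $\langle v_1,v_2,v_3\rangle$, and put
$T=N^\perp$ and $L=N^\eta$. Then $N$ is $s$-stable of signature $(1,2)$, and
$\rk L=2$. For $p=p_i$, the vectors $v_l$ form a basis of $N\otimes\Z_p$ whose
Gram matrix is congruent to $\operatorname{diag}(2p,-2p,2p)$ modulo $p^2$. In
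particular all values of $q$ on $N$ are divisible by $p$, and
$L\otimes\Z_p\simeq U(p)\otimes\Z_p$.

\emph{The manifold.} Choose very general vectors $x\in T^+_\R$ and
$y\in T^-_\R$ close to $x_0$ and $y_0$, rescaled so that $q(x)=q(y)$. The period
$x+\sqrt{-1}\,y$ defines a small real deformation $(M,\sigma)$ of
$(M_0,\sigma_0)$ with $\NS(M)=N$. The manifold $M$ is projective. Since $p_1>C$,
its K\"ahler cone is the positive cone.

\emph{The real structures.} By the congruence subgroup property, we can choose
$\KK$ in Section \ref{sec_twist} so that $\Spin(\Lambda_\Q)\cap\KK$ maps into
$\Mon$. Let $\gamma\in\rmO'(L_\A)$. The involution $s_\gamma$ is admissible for
$M$. It has an anti-invariant vector of positive square in $N$, and hence an
anti-invariant K\"ahler class. By Lemma \ref{lem_twist} we have
$s_\gamma=gsg^{-1}$ with $g\in\Mon$. Changing the marking of $M$ by $g^{-1}$ and
applying Proposition \ref{prop_real}, we find that $s_\gamma$ is induced by a
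real structure on $M$.

\emph{The count.} For $p=p_i$ we have $\SO(L\otimes\Z_p)\simeq\Z_p^\times$, and
this group contains the cube roots of unity. Their product over the $k$ primes is
a subgroup $F\simeq(\Z/3)^k$ of $\SO(\widehat L)$. It lies in $\rmO'(L_\A)$
because its order is odd.

Suppose that $\gamma,\gamma'\in F$ and that $s_\gamma$, $s_{\gamma'}$ are
$G$-conjugate. By Lemma \ref{lem_twist}, $\gamma'=a\gamma c$ with
$a\in\rmO(L_\Q)$ and $c\in K^\sharp$. For $p=p_i$ the lattice
$\Lambda\otimes\Z_p$ is unimodular. An isometry of it that is trivial on $T$ thus
acts trivially on the discriminant group of $N\otimes\Z_p$, which is
$p^{-1}N/N$. Hence $c\equiv 1\pmod{p_i}$ for all $i$. It follows that
$a\in\SO(L)$, and that $a$ and $\gamma'\gamma^{-1}$ have the same image in
$\prod_i\F_{p_i}^\times$.

The group $\SO(L)$ is finite cyclic or isomorphic to $\Z/2\times\Z$. So its image
has at most three elements of order dividing three. Since $F$ embeds into
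$\prod_i\F_{p_i}^\times$, the involutions $s_\gamma$ with $\gamma\in F$ fall into
at least $3^{k-1}$ conjugacy classes under $G$. The automorphisms of $M$ acting
trivially on $T$ have index at most $c_0$ in $\Aut(M)$, where $c_0$ depends only
on $b_2$. Thus $\nu(M)\ge 3^{k-1}/c_0$, and $k$ was arbitrary.

\item Put $b=b_2(M)$. Let $\Gamma\subset\GL(\Lambda)$ be the image of the group
of all holomorphic and antiholomorphic automorphisms of $M$; the kernel is
$\Aut_0(M)$. The group $\Gamma$ is virtually abelian. For non-projective $M$ this
follows from Oguiso's theorem that $\Aut(M)$ is almost abelian of finite rank
\cite{Og}. For projective $M$ of Picard number at most two, it holds because
$\rmO(\NS(M))$ is virtually cyclic and the action on $T$ is finite.

Let $\Gamma_0\subset\Gamma$ be the kernel of reduction modulo $3$. It is neat, so
it is torsion-free and its Zariski closure is connected. Being virtually abelian,
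$\Gamma_0$ is then abelian. As a discrete subgroup of $\GL_b(\R)$ contained in
$\GL_b(\Z)$, it is free of rank at most $b^2$.

Suppose that a coset of $\Gamma_0$ contains an involution $s$. The involutions in
this coset, up to conjugation by $\Gamma_0$, are classified by
$H^1(\langle s\rangle,\Gamma_0)$. This group has order at most $2^{b^2}$. So
$\Gamma$ has at most $2^{b^2}|\GL_b(\F_3)|$ conjugacy classes of involutions.

If an antiholomorphic map $f$ conjugates a real structure $\sigma$ to $\sigma'$,
then so does the holomorphic map $f\sigma$. Therefore
$$
\nu(M)\le 2^{b^2}\,|\GL_b(\F_3)|\,|\Aut_0(M)|.
$$
The right-hand side depends only on the deformation class. \qed
\end{enumerate}

\subsection{Proof of Theorem \ref{thm_k3}}

\begin{enumerate}
\item This follows from Lemma \ref{lem_k3} and Proposition \ref{prop_upper}.

\item For large $\Delta(N^+)$ this is Proposition \ref{prop_lower}. For bounded
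$\Delta(N^+)$ it follows from $\nu(X)\ge 1$.

\item Take two orthogonal copies of $U$ in $\Lambda$, and put $h=e_1+f_1$ and
$y=e_2+f_2$. Let $s$ be the product of the reflections in these two vectors of
square $2$. Then $\Lambda^-=\Z h\oplus\Z y$, and $\Lambda^+$ has signature
$(1,19)$ and $\Delta(\Lambda^+)=4$.

The lattice $\Lambda^+$ contains primitive negative definite sublattices $L$ of
rank $\rho-1$ with arbitrarily large $\Delta(L)$. For $\rho=20$, take the
complement of a primitive vector of large positive square and use
\eqref{eq_disc2}. For $\rho<20$, take primitive sublattices of one such
complement. There are infinitely many of them, and only finitely many have
bounded discriminant.

Choose a very general $x\in\Lambda^+_\R$ orthogonal to $L$, with $q(x)=2$. Let
$X$ be a K3 surface with period $x+\sqrt{-1}\,y$. Then $\NS(X)$ is the primitive
hull of $L\oplus\Z h$, so $X$ is projective of Picard number $\rho$. The
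involution $s$ is admissible, with $N^+=L$ and $N^-=\Z h$. By \eqref{eq_disc1},
the ratio $\Delta/\Delta(L)$ is bounded above and below. Proposition
\ref{prop_lower} gives $\nu(X)\gg\Delta^{\rho/2-1-\eps}$ when $\Delta(L)$ is
large, and part 1 gives the opposite inequality.

\item Suppose that $X$ has a real structure $\sigma$. Choose the sign in
$\tau=\pm\sigma^*|_T$ so that $\Delta(T^+)\ge\Delta(T^-)$. By \eqref{eq_disc1} we
then have $\Delta(T^+)\ge\Delta^{1/2}$. For either sign, $\tau$ exchanges
$H^{2,0}$ and $H^{0,2}$, and each of $T^\pm$ has one positive square.

Since $\rk T=22-\rho\le 8$, Lemma \ref{lem_extend} extends $\tau$ to an
admissible involution with $\rk N^+\ge\rho-10$. The lattices $N^+$ and $T^+$ are
orthogonal complements in $\Lambda^+$, and $\Delta(\Lambda^+)$ is bounded by
\eqref{eq_disc1}. Hence $\Delta(N^+)\gg\Delta^{1/2}$ by \eqref{eq_disc2}. For
large $\Delta$, Proposition \ref{prop_lower} gives
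$\nu(X)\gg\Delta^{(\rho-11)/4-\eps}$. For bounded $\Delta$ we use
$\nu(X)\ge 1$. \qed
\end{enumerate}

\subsection{Proof of Corollary \ref{cor_finite}}

By part 4 of Theorem \ref{thm_k3}, the conditions $\rho\ge 14$ and
$1\le\nu(X)\le n$ bound $\Delta$ in terms of $n$. There are finitely many
lattices of given rank and discriminant. This leaves finitely many possibilities
for both $\NS(X)$ and $T$. A K3 surface of Picard number $20$ is determined by
its oriented transcendental lattice \cite[Chapter 14]{Huy2}, which gives the
second assertion. \qed

\end{document}
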